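\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tower}{tower}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the tower-type bounds for popular differences]{A short proof of the tower-type bounds for \\ Roth's theorem with popular differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green showed that if $N \ge N_0(\epsilon)$, then every subset of $[N]$ of density $\alpha$ has a nonzero common difference shared by at least $(\alpha^3-\epsilon)N$ of its three-term progressions. Fox, Pham, and Zhao proved that the least such $N_0(\epsilon)$ is a tower of twos of height $\Theta(\log(1/\epsilon))$.

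We give short proofs of both bounds. The upper bound follows from an inequality valid for arbitrary subsets of a group, and needs no regular Bohr sets. The lower bound follows from one lemma on periodic functions, which applies directly to intervals of every large length.
\end{abstract}

\maketitle

\section{Introduction}

Roth \cite{Roth} proved that a subset of $[N]=\{1,\dots,N\}$ of fixed density $\alpha>0$ contains a three-term arithmetic progression (3-AP) once $N$ is large. A random set of this density contains about an $\alpha^3$ fraction of all 3-APs, but Behrend's construction \cite{Behrend} leads to sets with far fewer. Bergelson, Host, and Kra \cite{BHK} asked whether the random count is nevertheless almost attained for some single common difference. Green proved that it is.

\begin{theorem}[Green \cite{Green}]\label{th:green}
For every $\epsilon>0$ there is a least positive integer $N_0(\epsilon)$ with the following property. If $N\ge N_0(\epsilon)$ and $A\subset[N]$ has size $\alpha N$, then for some $d\ne0$ at least $(\alpha^3-\epsilon)N$ integers $x$ satisfy $x,x+d,x+2d\in A$.
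\end{theorem}

Green's argument uses an arithmetic regularity lemma and bounds $N_0(\epsilon)$ by a tower of height $\epsilon^{-O(1)}$. Regularity lemmas themselves require towers, as Gowers \cite{Gowers} first showed for graphs, but many of their applications do not. Fox and Pham \cite{FP} found that the analogue of Theorem~\ref{th:green} in $\mathbb F_p^n$ does require a tower, of logarithmic height. Fox, Pham, and Zhao then settled the problem in the integers.

\begin{theorem}[Fox--Pham--Zhao \cite{FPZ}]\label{th:main}
There are absolute constants $c,C>0$ such that
\[
\tower(c\log(1/\epsilon))\le N_0(\epsilon)\le\tower(C\log(1/\epsilon))
\qquad\text{whenever } 0<\epsilon<1/2.
\]
\end{theorem}

Here $\tower(0)=1$ and $\tower(i+1)=2^{\tower(i)}$, non-integer heights are rounded down, and logarithms are to base $2$. We write $\log^*N$ for the least integer $h\ge 0$ with $N\le\tower(h)$.

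The purpose of this paper is to give a simpler proof of Theorem~\ref{th:main}. The upper bound in \cite{FPZ} relies on Bourgain's regular Bohr sets \cite{Bourgain} and on a series of approximate invariance estimates for them. The lower bound is first proved in products of cyclic groups of rapidly growing prime orders. It is then moved to intervals by a second random construction, which uses Behrend sets and the Baker--Harman--Pintz theorem on primes in short intervals \cite{BHP}. None of these tools appears in our proof of Theorem~\ref{th:main}, which uses only Parseval's identity, Schur's inequality, and the bounded differences inequality. We do keep several ideas from \cite{FP,FPZ}, and Section~\ref{sec:overview} identifies them.

For another route to Green's theorem see \cite{Tao}, and for other patterns see \cite{BSST,CDH,SZ}. These works use energy increments or regularity decompositions and do not address the optimal tower height.

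\subsection{Detailed statement of results}

We also recover the more precise statements proved in \cite{FPZ}, beginning with the two upper bounds.

\begin{theorem}[Upper bound for intervals]\label{th:upper-Z}
For some absolute constant $C$, if $0<\epsilon<1/2$, $N\ge\tower(C\log(1/\epsilon))$, and $A\subset[N]$ has size $\alpha N$, then there is an integer $d>0$ such that at least $(\alpha^3-\epsilon)N$ integers $x$ satisfy $x,x+d,x+2d\in A$.
\end{theorem}

\begin{theorem}[Upper bound for abelian groups]\label{th:upper-G}
For some absolute constant $C$, if $0<\epsilon<1/2$, $G$ is an abelian group of odd order $|G|\ge\tower(C\log(1/\epsilon))$, and $A\subset G$ has size $\alpha|G|$, then there is $d\in G\setminus\{0\}$ such that at least $(\alpha^3-\epsilon)|G|$ elements $x$ satisfy $x,x+d,x+2d\in A$.
\end{theorem}

The lower bound is most easily stated in terms of $N$. It compares the number of 3-APs of difference $d$ in $A$ with $N-2d$, their number in $[N]$.

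\begin{theorem}[Lower bound for intervals]\label{th:lower}
For all sufficiently large $N$ and all $\alpha\in[N^{-1/100},1/3]$, there is $A\subset[N]$ with $|A|\ge\alpha N$ such that, for each integer $1\le d\le N/2$, the number of $x$ with $x,x+d,x+2d\in A$ is at most
\[
\bigl(1-2^{-45\log^*N}\bigr)\alpha^3(N-2d).
\]
\end{theorem}

The following consequence is proved in \cite{FPZ} under the stronger hypothesis $\epsilon\le\alpha^{12}$. It is not needed for Theorem~\ref{th:main}.

\begin{corollary}\label{cor:lower}
There are $c,\alpha_0>0$ such that if $0<\alpha\le\alpha_0$, $0<\epsilon\le\alpha^4$, and $N\le\tower(c\log(1/\epsilon))$, then some $A\subset[N]$ with $|A|\ge\alpha N$ has at most $(\alpha^3-\epsilon)(N-2d)$ 3-APs of difference $d$ for each $1\le d\le N/2$.
\end{corollary}

\noindent\textbf{Organization.} Section~\ref{sec:notation} fixes notation and Section~\ref{sec:overview} explains the ideas. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:periodic} contains the lemma on periodic functions, from which Section~\ref{sec:intervals} derives Theorem~\ref{th:lower} and completes the proof of Theorem~\ref{th:main}. Corollary~\ref{cor:lower} is deduced in Appendix~\ref{app}.

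\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Averages and densities.} The symbol $\E$ denotes an average over a finite set, or over one period of a periodic function on $\ZZ$. The expectation of a random variable is written $\EE$. For a function $f$ on a finite abelian group, or a periodic function on $\ZZ$, put
\[
\Pi_df(x)=f(x)f(x+d)f(x+2d),\qquad \Lambda_d(f)=\E\,\Pi_df .
\]
Note that $\Lambda_{-d}(f)=\Lambda_d(f)$. Translates are written $\tau_yf(x)=f(x+y)$.

\smallskip
\noindent\textbf{Fourier transform.} For a character $\chi$ of a finite abelian group, let $\wh f(\chi)=\E[f\overline\chi]$. Thus $f=\sum_\chi\wh f(\chi)\chi$ and $\sum_\chi|\wh f(\chi)|^2=\E|f|^2$. We use the translation-invariant norm
\[
\|f\|_u=\max_\chi|\wh f(\chi)|.
\]
Let $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\ZZ$. Since $|e(t)-1|\ge4\|t\|$, summing a geometric series gives
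\begin{equation}\label{eq:geometric}
\Bigl|\sum_{a\le x\le b}e(tx)\Bigr|\le\frac1{2\|t\|}.
\end{equation}

\smallskip
\noindent\textbf{Concentration.} We use the bounded differences inequality \cite{McDiarmid}. If $X$ is a function of $\ell$ independent random variables, and altering any one of them changes $X$ by at most $b$, then for $t>0$,
\begin{equation}\label{eq:mcd}
\PP(|X-\EE X|\ge t)\le2\exp\bigl(-2t^2/(\ell b^2)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Constants.} All constants implied by $O(\cdot)$ are absolute.

\section{Overview of strategy}\label{sec:overview}

\subsection{Upper bound}

Fox and Pham \cite{FP} average $f=1_A$ over the cosets of smaller and smaller subspaces, obtaining functions $f_1,f_2,\dots$. By Schur's inequality, the excess $\E f_i^3-\alpha^3$ doubles at each step unless there is a popular difference. This accounts for the logarithmic height, and we use the same mechanism.

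The argument needs $f_i$ to be an average of $f_{i+1}$. When subspaces are replaced by Bohr sets, as in \cite{FPZ}, this is only approximately true, and regular Bohr sets serve to control the errors. Our observation is that the relation can be imposed by definition. We choose all the sets $B_1,\dots,B_s$ first, start from $f_{s+1}=f$, and work \emph{backwards}, defining $f_i$ as an average of $f_{i+1}$ over $B_i$ and its dilate by $2$. The doubling inequality then has no error term, whatever the sets are. It remains only to make $f_{i+1}$ close to $f$ in the norm $\|\cdot\|_u$, and for this it is enough that the later sets consist of very good almost-periods of $f$.

\subsection{Lower bound}

The indicator function of the non-multiples of $m$ has mean $1-1/m$, and its 3-AP density is $1-3/m<(1-1/m)^3$ for every difference not divisible by $m$. To deal with the remaining differences, we repeatedly enlarge the period by planting random dilates of a model function with few 3-APs on some residue classes. Each step can enlarge the period exponentially, and multiplies the proportion of altered classes by a constant. There is therefore room for about $\log m$ steps. This scheme comes from \cite{FP,FPZ}. The model function, and the use of its few Fourier coefficients to leave the other differences unaffected, are from \cite{FPZ}.

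We make two changes. First, all periods are powers of $7$. Since the model function has low degree, a random dilate behaves on every nontrivial subgroup exactly as it does on the circle, so no choice of primes is needed. Second, we require small combinations of the random frequencies to be \emph{far from} zero rather than just nonzero. By \eqref{eq:geometric}, progressions are then evenly distributed on intervals much shorter than the period. We may thus let the last period exceed $N$ and restrict to $[N]$, with no separate construction for intervals.

\section{Upper bound}\label{sec:upper}

In this section $G$ is a finite abelian group of odd order. For a nonempty set $B\subset G$, define
\[
\Lambda_B(f)=\E_{y,z\in B}\,\Lambda_{y-z}(f),\qquad T_Bf=\E_{y,z\in B}\,\tau_{y+2z}f .
\]

\subsection{Three lemmas}

The first lemma is an exact form of the mean cube increment of \cite{FP,FPZ}. The other two are standard.

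\begin{lemma}[Mean cube inequality]\label{lem:cube}
For every $f\colon G\to[0,1]$ and every nonempty $B\subset G$,
\[
\Lambda_B(f)\ge2\,\E(T_Bf)^3-\E f^3 .
\]
\end{lemma}

\begin{proof}
For $k\in\{1,2\}$, the function $T_Bf$ is an average of translates of $\E_{y\in B}\tau_{ky}f$. Shifting $x$ by $kz$ and then using convexity twice, we get
\begin{align}
\E_{y,z\in B}\E_x\,f(x)^2f(x+k(y-z))
&=\E_x\bigl[\E_{z\in B}f(x+kz)^2\cdot\E_{y\in B}f(x+ky)\bigr]\notag\\
&\ge\E_x\bigl(\E_{y\in B}f(x+ky)\bigr)^3\ge\E(T_Bf)^3.\label{eq:pair}
\end{align}
Exchanging $y$ and $z$ gives the same lower bound for $k\in\{-1,-2\}$. Schur's inequality states that
\[
a^3+b^3+c^3+3abc\ge a^2(b+c)+b^2(a+c)+c^2(a+b)\qquad(a,b,c\ge0).
\]
Apply it to $f(x),f(x+d),f(x+2d)$ with $d=y-z$, and average over $x\in G$ and $y,z\in B$. The left side becomes $3\E f^3+3\Lambda_B(f)$. By \eqref{eq:pair}, each of the six terms on the right has average at least $\E(T_Bf)^3$.
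\end{proof}

\begin{lemma}[Counting lemma]\label{lem:count}
For $f,f'\colon G\to[0,1]$ and nonempty $B\subset G$,
\[
|\Lambda_B(f)-\Lambda_B(f')|\le3\,\frac{|G|}{|B|}\,\|f-f'\|_u .
\]
\end{lemma}

\begin{proof}
Given $v_0,v_1,v_2\colon G\to[-1,1]$, let $\Phi(d)=\E_x\,v_0(x)v_1(x+d)v_2(x+2d)$. Fourier expansion gives
\[
\wh\Phi(\chi)=\sum_\xi\wh{v_0}(\xi\chi^{-1})\,\wh{v_1}(\xi^{-2}\chi)\,\wh{v_2}(\xi).
\]
As $|G|$ is odd, each of the three arguments runs through every character once. Bounding one factor by its maximum, and the other two by Cauchy--Schwarz and Parseval, yields $\|\Phi\|_u\le\min_i\|v_i\|_u$. By Parseval again,
\[
\bigl|\E_{y,z\in B}\Phi(y-z)\bigr|=\Bigl|\sum_\chi\wh\Phi(\chi)\,|\E_{y\in B}\chi(y)|^2\Bigr|\le\frac{|G|}{|B|}\min_i\|v_i\|_u .
\]
Now replace $f$ by $f'$ in $\Lambda_B(f)$ one factor at a time.
\end{proof}

\begin{lemma}[Almost-periods]\label{lem:periods}
Let $f\colon G\to[0,1]$, let $\chi_0$ be a character, and let $0<\delta\le1/100$. There is $B\subset G$ with $|B|\ge2^{-1/\delta^3}|G|$ such that $\|\tau_yf-f\|_u\le\delta$ and $|\chi_0(y)-1|\le\delta$ for all $y\in B$.
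\end{lemma}

\begin{proof}
Let $S$ consist of $\chi_0$ and all $\chi$ with $|\wh f(\chi)|\ge\delta/2$. By Parseval, $|S|\le1+4/\delta^2$. Cut the unit circle into at most $7/\delta$ arcs of length at most $\delta$. By pigeonhole, there is a set of size at least $(\delta/7)^{|S|}|G|\ge2^{-1/\delta^3}|G|$ on which each $\chi\in S$ stays within one arc. Let $B$ be a translate of this set containing $0$. Then $|\chi(y)-1|\le\delta$ for $y\in B$ and $\chi\in S$. The Fourier coefficient of $\tau_yf-f$ at $\chi$ is $(\chi(y)-1)\wh f(\chi)$, which has modulus at most $\delta$ whether or not $\chi\in S$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:upper-Z} and \ref{th:upper-G}}

Theorem~\ref{th:upper-G} is the case $f=1_A$ of the next result.

\begin{theorem}[Upper bound, functional version]\label{th:upper-f}
For some absolute constant $C$ the following holds. Let $0<\epsilon<1/2$ and $|G|\ge\tower(C\log(1/\epsilon))$. Let $f\colon G\to[0,1]$ have mean $\alpha$, and let $\chi_0$ be a character. Then some $d\ne0$ satisfies $\Lambda_d(f)\ge\alpha^3-\epsilon$ and $|\chi_0(d)-1|\le\epsilon$.
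\end{theorem}

\begin{proof}
Set
\[
s=\lceil\log(4/\epsilon)\rceil,\qquad\delta_1=\epsilon/100,\qquad\delta_{i+1}=2^{-1/\delta_i^3}\delta_i .
\]
Since $1/\delta_{i+1}\le2^{2^{1/\delta_i}}$, we have $1/\delta_{s+1}\le\tower(2s+\log^*(100/\epsilon))\le|G|$ if $C$ is large enough. For $1\le i\le s$, let $B_i$ be given by Lemma~\ref{lem:periods} with $\delta=\delta_i$, so that $|G|/|B_i|\le\delta_i/\delta_{i+1}$. Define
\[
f_{s+1}=f,\qquad f_i=T_{B_i}f_{i+1}\quad(i=s,s-1,\dots,1).
\]
Each $f_i$ takes values in $[0,1]$ and has mean $\alpha$, so $a_i:=\E f_i^3-\alpha^3$ lies in $[0,1]$. Hence
\[
\sum_{i=1}^s2^{-i}(2a_i-a_{i+1})=a_1-2^{-s}a_{s+1}\ge-2^{-s}.
\]
The weights $2^{-i}$ sum to at least $1/2$, so $2a_i-a_{i+1}\ge-2^{1-s}\ge-\epsilon/2$ for some $i\le s$. For this $i$, Lemma~\ref{lem:cube} gives
\[
\Lambda_{B_i}(f_{i+1})\ge\alpha^3+2a_i-a_{i+1}\ge\alpha^3-\epsilon/2 .
\]

The function $f_{i+1}$ is an average of translates of $f$ by elements $\sum_{i<j\le s}(y_j+2z_j)$ with $y_j,z_j\in B_j$. By the triangle inequality and translation invariance,
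\[
\|f_{i+1}-f\|_u\le3\sum_{i<j\le s}\delta_j\le6\delta_{i+1}.
\]
Lemma~\ref{lem:count} now gives $\Lambda_{B_i}(f)\ge\alpha^3-\epsilon/2-18\delta_i$. The pairs with $y=z$ contribute at most $1/|B_i|\le\delta_i/(\delta_{i+1}|G|)\le\delta_i$ to this average, and $19\delta_i<\epsilon/2$. Thus $\Lambda_{y-z}(f)\ge\alpha^3-\epsilon$ for some distinct $y,z\in B_i$. Finally, $|\chi_0(y-z)-1|\le2\delta_i\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper-Z}]
Let $n\in\{N,N+1\}$ be odd, and identify $\ZZ/n\ZZ$ with $[n]$. There $A$ has density at least $\alpha-1/n$. Apply Theorem~\ref{th:upper-f} to $1_A$, with $\chi_0(x)=e(x/n)$ and with $\epsilon/4$ in place of $\epsilon$. The resulting $d$ has $4\|d/n\|\le\epsilon/4$, so after a change of sign it is represented by an integer $0<d\le\epsilon n/16$. At most $2d$ progressions of difference $d$ wrap around. The number that remain in $A$ is at least $(\alpha^3-3/n-\epsilon/4-\epsilon/8)n\ge(\alpha^3-\epsilon)n$, which suffices.
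\end{proof}

\section{Lower bound construction for periodic functions}\label{sec:periodic}

\subsection{The model function}

As in \cite{FPZ}, define $g\colon\RR/\ZZ\to[0,2]$ by
\[
g(t)=1-\tfrac12\cos(2\pi t)-\tfrac12\cos(4\pi t)=\sum_{|k|\le2}c_ke(kt),
\]
where $c_0=1$ and $c_{\pm1}=c_{\pm2}=-1/4$. Its density of 3-APs with difference $u$ is
\[
\psi(u)=\int_0^1g(t)g(t+u)g(t+2u)\,dt=\sum_{k_0+k_1+k_2=0}c_{k_0}c_{k_1}c_{k_2}\,e((k_2-k_0)u).
\]
Thus $0\le\psi\le8$, and $\psi$ is a trigonometric polynomial of degree at most $4$ with constant term $c_0^3+2c_1^2c_2=31/32$. In particular,
\begin{equation}\label{eq:psi}
\E_{u\in H}\,\psi(u)=31/32\qquad\text{for every finite subgroup $H\subset\RR/\ZZ$ with $|H|>4$.}
\end{equation}

\subsection{Enlarging the period}

Fix a sufficiently large power $m$ of $7$.

\begin{definition}
A function $f\colon\ZZ\to[0,2]$ is \emph{$(n,\mu)$-good} if it has period $n$ and
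\begin{enumerate}[label=(\roman*)]
\item $\E f=1-1/m$;
\item $\Lambda_d(f)\le1-3/m$ whenever $n\nmid d$;
\item $f=1$ outside at most $\mu n$ residue classes modulo $n$.
\end{enumerate}
\end{definition}

The indicator function of the non-multiples of $m$ is $(m,m^{-1/2})$-good. Indeed, $m$ is odd, so $x,x+d,x+2d$ are distinct modulo $m$ when $m\nmid d$.

\begin{lemma}[Enlarging the period]\label{lem:step}
Let $n=7^j\ge m$ and $q=7^k$, where $5j\le k\le10\cdot2^j$, and let $m^{-1/2}\le\mu\le10^{-3}$. If there is an $(n,\mu)$-good function $f$, then there is a $(q,1000\mu)$-good function $F$. Moreover, for every finite interval $J\subset\ZZ$ and every integer $d$,
\begin{equation}\label{eq:equi}
\sum_{x\in J}F(x)=|J|\,\E F+O(n^5),\qquad
\sum_{x\in J}\Pi_dF(x)=|J|\,\Lambda_d(F)+O(n^5).
\end{equation}
\end{lemma}

\begin{proof}
Choose a set $M$ of $\lfloor999\mu n\rfloor$ residue classes modulo $n$ on which $f=1$. Note that $|M|\ge998\mu n\ge\sqrt n$. For $r\in M$, choose $\theta_r\in\frac1q\ZZ/\ZZ$ uniformly and independently, and put
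\[
F(x)=\begin{cases}g(\theta_rx)&\text{if $x\equiv r\pmod n$ with $r\in M$,}\\ f(x)&\text{otherwise.}\end{cases}
\]
Then $F$ takes values in $[0,2]$, has period $q$, and equals $1$ outside at most $1000\mu q$ classes modulo $q$.

\smallskip
\noindent\textbf{Choosing the frequencies.} Call an integer vector $w=(w_r)_{r\in M}$ \emph{short} if it has at most three nonzero entries and they all lie in $[-6,6]$. Write $w\cdot\theta=\sum_rw_r\theta_r$. We claim that with positive probability,
\begin{enumerate}[label=(\alph*)]
\item $\|n\,w\cdot\theta\|\ge n^{-4}$ for every nonzero short $w$, and
\item $\E_{r\in M}\,\psi(\theta_rd)\le63/64$ whenever $q\nmid d$.
\end{enumerate}
A nonzero short $w$ has an entry coprime to $7$, so $n\,w\cdot\theta$ is uniform on the subgroup of $\RR/\ZZ$ of order $q/n\ge n^4$. It therefore violates (a) with probability at most $3n^{-4}$. There are at most $(13n)^3$ short vectors, so (a) fails with probability $O(1/n)$.

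For (b) we argue as in the Alon--Roichman theorem \cite{AR}. If $q\nmid d$, then $\theta_rd$ is uniform on a subgroup of order at least $7$, so $\EE\,\psi(\theta_rd)=31/32$ by \eqref{eq:psi}. By \eqref{eq:mcd} and a union bound over $d$ modulo $q$, property (b) fails with probability at most
\[
2q\exp(-2^{-17}|M|)\le2\exp\bigl(20\cdot2^j-2^{-17}\,7^{j/2}\bigr).
\]
As $\sqrt7>2$ and $n\ge m$ is large, both failure probabilities are less than $1/2$. Fix $\theta$ satisfying (a) and (b).

\smallskip
\noindent\textbf{Counting progressions.} Fix $d$ and a class $r$ modulo $n$. For $x$ in this class, each of $F(x)$, $F(x+d)$, $F(x+2d)$ is either constant or can be expanded using the five terms of $g$. Multiplying out writes $\Pi_dF(x)$ as a sum of at most $125$ terms $c\,e((w\cdot\theta)x)$, with $|c|\le8$ and $w$ short. The terms with $w=0$ add up to
\[
\lambda_d(r)=\begin{cases}\psi(\theta_rd)&\text{if $n\mid d$ and $r\in M$,}\\ \Pi_df(r)&\text{otherwise.}\end{cases}
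\]
To see this, suppose first that $n\nmid d$. The classes $r,r+d,r+2d$ are then distinct, so $w=0$ forces us to take the constant term of each factor. These constant terms are $f(r),f(r+d),f(r+2d)$, because $c_0=1$ and $f=1$ on $M$. If $n\mid d$ and $r\notin M$, then all three factors equal $f(r)$. If $n\mid d$ and $r\in M$, then the product is $g(t)g(t+u)g(t+2u)$ with $t=\theta_rx$ and $u=\theta_rd$, whose constant term in $t$ is $\psi(u)$.

By (a) and \eqref{eq:geometric}, each term with $w\ne0$ sums to $O(n^4)$ over the $|J|/n+O(1)$ elements of $J$ in the class $r$. Adding over the $n$ classes,
\[
\sum_{x\in J}\Pi_dF(x)=|J|\,\E_r\lambda_d(r)+O(n^5).
\]
The same argument with one factor gives $\sum_{x\in J}F(x)=|J|\,\E f+O(n^5)$. Letting $|J|\to\infty$ shows that $\Lambda_d(F)=\E_r\lambda_d(r)$ and $\E F=\E f$. This proves \eqref{eq:equi} and (i).

It remains to check (ii). If $n\nmid d$, then $\Lambda_d(F)=\Lambda_d(f)\le1-3/m$. If $n\mid d$ but $q\nmid d$, then (b) gives
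\[
\Lambda_d(F)\le\E f^3-\frac{|M|}{64n}\le1+7\mu-\frac{998\mu}{64}\le1-3\mu\le1-\frac3m.\qedhere
\]
\end{proof}

\section{Lower bound construction for intervals}\label{sec:intervals}

We iterate Lemma~\ref{lem:step} until the period passes $N$, and then sample a set. As in \cite{FPZ}, we leave the end of the interval empty, to deal with differences close to $N/2$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $h=\log^*N$ and $m=7^{8h}$. As $N$ is large, $m$ is large and $m\le N^{1/100}$.

\smallskip
\noindent\textbf{Step 1: a good function of period greater than $N$.} Put $j_0=8h$, $j_{i+1}=2^{j_i}$, and $n_i=7^{j_i}$. Choose $t\ge0$ with $n_t^{10}\le N<n_{t+1}^{10}$. Since $\tower(t)\le j_t<N$, we have $t<h$, and so $1000^{t+1}\le7^{4h}=m^{1/2}$. Starting from the $(m,m^{-1/2})$-good function above, we may therefore apply Lemma~\ref{lem:step} $t+1$ times, passing through the periods
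\[
m=n_0,\ n_1,\ \dots,\ n_t,\ n_{t+1}^{10}.
\]
The last period exceeds $N$, and the last application has $n^5=n_t^5\le\sqrt N$. We obtain $F\colon\ZZ\to[0,2]$ such that, for every interval $J$ and every $1\le d\le N$,
\begin{equation}\label{eq:F}
\sum_{x\in J}F(x)=\Bigl(1-\frac1m\Bigr)|J|+O(\sqrt N),\qquad
\sum_{x\in J}\Pi_dF(x)\le\Bigl(1-\frac3m\Bigr)|J|+O(\sqrt N).
\end{equation}

\smallskip
\noindent\textbf{Step 2: sampling.} Let
\[
L=N-\lceil N^{0.9}\rceil,\qquad\gamma=\alpha\,\frac{1+m^{-2}/3}{1-1/m}\le\frac12 .
\]
Put each $x\in[L]$ into $A$ independently with probability $\gamma F(x)$, and let $X_d$ be the number of $x$ with $x,x+d,x+2d\in A$. One element affects $|A|$ and each $X_d$ by at most $3$. By \eqref{eq:mcd} and a union bound, there is an outcome in which $|A|$ and all $X_d$ with $1\le d\le N/2$ are within $N^{2/3}$ of their expectations. Fix such an outcome. By \eqref{eq:F} and the bound $\alpha m^{-2}\ge N^{-0.03}$,
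\[
|A|\ge\alpha N+\tfrac13\alpha m^{-2}N-O(N^{0.9})\ge\alpha N.
\]

If $2d\ge L$, then $X_d=0$ and there is nothing to prove. Otherwise $N-2d\ge N^{0.9}$. We have
\[
\gamma^3(1-3/m)=\alpha^3\bigl(1-2m^{-2}+O(m^{-3})\bigr)\le\alpha^3\bigl(1-\tfrac32m^{-2}\bigr),
\]
so \eqref{eq:F} with $J=[L-2d]$ gives
\[
X_d\le\bigl(1-\tfrac32m^{-2}\bigr)\alpha^3(N-2d)+O(N^{2/3})\le(1-m^{-2})\,\alpha^3(N-2d).
\]
The last step uses $m^{-2}\alpha^3(N-2d)\ge N^{0.85}$. Since $m^2=7^{16h}\le2^{45h}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is Theorem~\ref{th:upper-Z}. For the lower bound, first let $\epsilon$ be at most a small absolute constant $\epsilon_0$, and put $N=\tower(\frac1{90}\log(1/\epsilon))$. Then $2^{-45\log^*N}\ge\sqrt\epsilon>27\epsilon$. Theorem~\ref{th:lower} with $\alpha=1/3$ gives a subset of $[N]$ of density at least $1/3$ in which every nonzero difference occurs in fewer than $(1/27-\epsilon)N$ 3-APs. Hence $N_0(\epsilon)>N$. Now choose $0<c\le1/90$ with $c\log(1/\epsilon_0)<1$. For $\epsilon>\epsilon_0$ the required bound is then just $N_0(\epsilon)\ge1$.
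\end{proof}

\appendix

\section{Proof of Corollary \ref{cor:lower} from Theorem \ref{th:lower}}\label{app}

Take $c=1/180$ and $\alpha_0$ small. If $N\ge\alpha^{-100}$, then Theorem~\ref{th:lower} applies. It gives the result because $\log^*N\le c\log(1/\epsilon)$, and so
\[
2^{-45\log^*N}\alpha^3\ge\epsilon^{1/4}\epsilon^{3/4}=\epsilon.
\]

For $N<\alpha^{-100}$ we use Behrend's theorem \cite{Behrend}: for an absolute constant $K$, every interval $[N]$ has a subset of size at least $2^{-K\sqrt{\log N}}N$ with no 3-AP of nonzero difference. Here its density is at least $2^{-10K\sqrt{\log(1/\alpha)}}$, which exceeds $\alpha$ when $\alpha_0$ is small. Since $\alpha^3-\epsilon\ge0$, this set has the required property.\qed

\end{document}
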